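\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{Loewner's theorem for nonsurjective maps\\ on operator domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mori and \v Semrl proved that local order isomorphisms of operator domains are the boundary values of biholomorphic automorphisms of the generalized upper half-plane. We extend this theorem to maps that are neither surjective nor continuous. If a strictly increasing local order embedding does not double the rank of increments, then in suitable biholomorphic coordinates it has the identity as a direct summand, and its inverse extends holomorphically to the generalized upper half-plane. The factor two is optimal. For maps from $n\times n$ to $m\times m$ hermitian matrices we obtain the sharp range $m\le 2n-2$. We also prove that the range of an order embedding of an operator domain is either nowhere dense or open.
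\end{abstract}

\section{Introduction}

Loewner \cite{Low} discovered that a nonconstant function on a real interval respects the order of self-adjoint operators exactly when it continues analytically to a self-map of the upper half-plane. Mori and \v Semrl \cite{MS} found a counterpart for maps that are not given by functional calculus. We first fix the notation needed to describe it.

Throughout, $H$ and $K$ are nonzero complex Hilbert spaces and $\dim H\ge2$. We write $B(H)$ for the bounded operators on $H$, $S(H)$ for the self-adjoint ones, and $S_n$ for the $n\times n$ hermitian matrices. The relation $X<Y$ means that $Y-X$ is positive and invertible, and $X^t$ is the transpose of $X$ in a fixed orthonormal basis. The generalized upper half-plane is $\Pi(H)=\{X+iY: X,Y\in S(H),\ Y>0\}$. The Cayley transform $\kappa(Z)=(Z-iI)(Z+iI)^{-1}$ maps it biholomorphically onto the open unit ball of $B(H)$.

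An operator domain is a nonempty, norm open, connected set $U\subset S(H)$. A map $\phi:U\to S(K)$ is an order embedding if $X\le Y\iff\phi(X)\le\phi(Y)$. It is strictly increasing if $X\le Y\Rightarrow\phi(X)\le\phi(Y)$ and $X<Y\Rightarrow\phi(X)<\phi(Y)$. Such a property holds locally if it holds on a neighbourhood of each point. A local order isomorphism is a map that locally is an order embedding of an operator domain onto an operator domain.

The main theorem of \cite{MS} says that $\phi:U\to S(H)$ is a local order isomorphism if and only if it extends continuously to $U\cup\Pi(H)$ so as to map $\Pi(H)$ biholomorphically onto itself. Surjectivity is an essential part of this statement. The map $X\mapsto X\oplus\varphi(X)$ is an order embedding for every order preserving $\varphi$, however irregular. Examples of this kind led the authors of \cite{MS} to expect no structure theory when the target is larger than the source. We will show that, for strictly increasing maps and up to a sharp threshold, these examples are the only ones after a biholomorphic change of coordinates.

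We say that $\phi$ \emph{does not double ranks} if each point of $U$ has a neighbourhood $V$ and an integer $k$, $1\le k<\dim H$, such that for $X,Y\in V$
\begin{equation}\label{rank}
X\le Y,\ \ \rank(Y-X)\le k\quad\Longrightarrow\quad\rank(\phi(Y)-\phi(X))<2k.
\end{equation}
Our main result is the following. No continuity is assumed in it.

\begin{theorem}\label{main}
Let $U\subset S(H)$ be an operator domain, and let $\phi:U\to S(K)$ be a locally strictly increasing map that does not double ranks. Then the following are equivalent.
\begin{enumerate}
\item[(i)] The map $\phi$ is a local order embedding.
\item[(ii)] There are a Hilbert space $L$, possibly zero, a map $\omega$ from $U$ into the unitary group of $L$, and a continuous map $\Psi:\Pi(K)\cup S(K)\to B(H\oplus L)$ taking $\Pi(K)$ biholomorphically onto the open unit ball, such that
\[
\Psi(\phi(X))=\kappa(X)\oplus\omega(X),\qquad X\in U.
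\]
\item[(iii)] There are bounded linear operators $A,B,C,D:H\to K$ satisfying
\begin{equation}\label{iso}
A^*C=C^*A,\qquad B^*D=D^*B,\qquad A^*D-C^*B=I,
\end{equation}
such that either $\phi(X)(A+BX)=C+DX$ for all $X\in U$, or $\phi(X)^t(A+BX)=C+DX$ for all $X\in U$.
\end{enumerate}
In this case $\phi$ is injective, and $\phi^{-1}$ has a continuous extension to $\phi(U)\cup\Pi(K)$ that maps $\Pi(K)$ holomorphically onto $\Pi(H)$.
\end{theorem}

A local order isomorphism is locally strictly increasing, by the proof of \cite[Lemma 3.2]{MS}. It satisfies (\ref{rank}) with $k=1$, because increments of rank one correspond to totally ordered intervals. Its range is open, which forces $L=\{0\}$, and then $\Psi^{-1}\circ\kappa$ is the biholomorphic extension found in \cite{MS}. In general $\phi$ can be discontinuous, and only its inverse extends. The theorem becomes false if $<2k$ is replaced by $\le2k$ in (\ref{rank}), and also if strict monotonicity is dropped.

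For matrices the rank condition is automatic in a range of dimensions.

\begin{theorem}\label{matrix}
Let $n\ge2$, let $m\le2n-2$, and let $U\subset S_n$ be an operator domain.
\begin{enumerate}
\item[(a)] For a locally strictly increasing map $\phi:U\to S_m$, conditions (i), (ii) and (iii) are equivalent.
\item[(b)] Every local order embedding $\phi:U\to S_m$ satisfies (ii) and (iii) on each component of a dense open subset of $U$.
\end{enumerate}
Both statements fail for every $m\ge2n-1$.
\end{theorem}

The case $m=n$ is due to Mori and \v Semrl \cite[Theorem 1.2]{MS}. Our third result applies to maps that are not assumed to satisfy any rank or strictness condition. It reduces local surjectivity at every point to density in a single place.

\begin{theorem}\label{dense}
Let $U\subset S(H)$ be an operator domain and $\phi:U\to S(H)$ a local order embedding. Suppose that $\phi$ is an order embedding on some open set $V\subset U$ for which the closure of $\phi(V)$ has an interior point. Then $\phi$ is a local order isomorphism, and hence extends to a biholomorphic automorphism of $\Pi(H)$. In particular, the range of an order embedding of $U$ into $S(H)$ is either nowhere dense or an operator domain.
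\end{theorem}

Let us compare these results with earlier work. \v Semrl \cite{Sem} treated real symmetric matrices with source and target of the same size, and El Khatiri \cite{ElK} studied surjective maps between C$^*$-algebras. The nonsurjective results known to us concern linear maps. Cheung, Li and Poon \cite[Theorem 1.2]{CLP} proved that for $m\le2n-2$ a unital linear order embedding $S_n\to S_m$ has $X$ or $X^t$ as a direct summand, and our example for $m=2n-1$ is taken from their work. Mori \cite{Mor} described linear order embeddings of C$^*$-algebras whose range has finite codimension. A similar threshold occurs for holomorphic maps between balls and between hyperquadrics \cite{Far,BEH,GN}. From that theory we borrow the plan of showing, by a count of dimensions, that an associated map of projective spaces takes lines to lines; see also \cite{KMS}. Here the order has to do the work that analyticity does there.

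The second section proves the easy implications of Theorem \ref{main}. The third proves that (i) implies (iii), first on one open set and then on the whole domain. The argument relies on \cite{MS} only when $\dim H=2$. Theorems \ref{dense} and \ref{matrix} are proved in the next two sections, and the last section contains the examples that show sharpness.

\section{From biholomorphic maps to local order embeddings}

Inner products are linear in the first variable, and $uu^*$ is the operator $x\mapsto\langle x,u\rangle u$. We write $P_E$ for the projection onto $E$, and put $P_x=P_{\C x}$ and $P^\perp=I-P$. The map $X\mapsto\phi(X)^t$ is denoted by $\phi^t$. Operator intervals are written $[X,Y]$ and $(X,Y)$. Note that balls in $S(H)$ are operator intervals.

It is convenient to replace operators by their graphs. Equip $\widehat H=H\oplus H$ with the form
\[
[(x,y),(x',y')]=\langle y,x'\rangle-\langle x,y'\rangle ,
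\]
and put $G(Z)=\{(x,Zx):x\in H\}$. The graph of a self-adjoint operator coincides with its orthogonal complement for this form. A bounded operator
\[
J=\begin{bmatrix}A&B\\ C&D\end{bmatrix}:\widehat H\to\widehat K
\]
preserves the forms if and only if (\ref{iso}) holds, and we then call $J$ an \emph{isometry}. We say that $J$ \emph{represents $\phi$ at $X$} if $JG(X)\subset G(\phi(X))$, that is, if $\phi(X)(A+BX)=C+DX$. Thus (iii) says that one isometry represents $\phi$, or $\phi^t$, on all of $U$.

\begin{lemma}\label{identities}
Let an isometry $J$ represent $\phi$ at $X$ and $Y$. Put $T_X=A+BX$, $W=Y-X$ and $\Delta=\phi(Y)-\phi(X)$. Then
\[
\Delta T_X=(D-\phi(Y)B)W,\qquad T_Y^*\Delta T_X=W,
\]
\[
T_X^*\Delta T_X=W-W(B^*D-B^*\phi(Y)B)W.
\]
\end{lemma}
\begin{proof}
The first identity follows from $\phi(Y)T_X=C+DY-\phi(Y)BW$. By (\ref{iso}) we have $T_Y^*(D-\phi(Y)B)=T_Y^*D-(C+DY)^*B=I$, which gives the second. For the third, use $T_X^*=T_Y^*-WB^*$.
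\end{proof}

\begin{proposition}\label{easy}
A locally order preserving map satisfying (iii) is a local order embedding.
\end{proposition}
\begin{proof}
We may assume that $J$ represents $\phi$. The map $\phi$ is locally bounded, so near a given point the self-adjoint operators $B^*D-B^*\phi(Y)B$ have norm at most some $c>0$. If $\phi(X)\le\phi(Y)$, the last identity gives $W+cW^2\ge0$. When $\|W\|<1/c$, this implies $W\ge0$.
\end{proof}

\begin{proposition}\label{cayley}
For any map $\phi:U\to S(K)$, conditions (ii) and (iii) are equivalent, and they imply the last assertion of Theorem \ref{main}.
\end{proposition}
\begin{proof}
For a Hilbert space $M$, let $\widetilde M$ be $M\oplus M$ with the form $i(\langle p,p'\rangle-\langle q,q'\rangle)$. The bijection $\gamma:\widehat H\to\widetilde H$, $\gamma(x,y)=(y+ix,y-ix)/\sqrt2$, preserves the forms and takes $G(X)$ to $G(\kappa(X))$.

We use the classical description of biholomorphic maps. Every bounded form preserving bijection $\Gamma:\widehat K\to\widetilde M$ defines, by the rule $\Gamma G(Z)=G(\Psi_\Gamma(Z))$, a continuous linear fractional map $\Psi_\Gamma$ on $\Pi(K)\cup S(K)$. It takes $\Pi(K)$ biholomorphically onto the open unit ball of $B(M)$. Conversely, every biholomorphic map between these two domains is $Z\mapsto\Psi_\Gamma(Z)$ or $Z\mapsto\Psi_\Gamma(Z^t)$ for some $\Gamma$. See \cite[Theorems 1--3]{Har} and the proof of \cite[Proposition 4.1]{MS}. After replacing $\phi$ by $\phi^t$ if necessary, we need only consider the cases without transposition.

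Assume (ii), with $\Psi=\Psi_\Gamma$ and $M=H\oplus L$. If $\iota:\widetilde H\to\widetilde M$ is the inclusion, then the isometry $\Gamma^{-1}\iota\gamma$ represents $\phi$.

Assume that $J$ represents $\phi$, and let $J^\sharp$ be its adjoint with respect to the forms. Since $J^\sharp J=I$, the space $\widehat K$ is the orthogonal direct sum of $J\widehat H$ and $\cN=\Ker J^\sharp$. So $\cN$ is a Krein space \cite{Bog}: it can be identified with a sum $L\oplus L'$ of Hilbert spaces, with the form $i(\langle p,p'\rangle-\langle q,q'\rangle)$. A vector $\zeta\in G(\phi(X))$ is orthogonal to $JG(X)$, whence $J^\sharp\zeta\in G(X)$. Therefore
\[
G(\phi(X))=JG(X)+\bigl(G(\phi(X))\cap\cN\bigr).
\]
The second summand equals its own orthogonal complement in $\cN$, so it is the graph of a unitary $\omega(X):L\to L'$. In particular we may take $L'=L$. Let $\Gamma$ be $\gamma J^{-1}$ on $J\widehat H$ and the above identification on $\cN$. Then (ii) holds with $\Psi=\Psi_\Gamma$.

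Finally, (ii) shows that $\phi$ is injective. The required extension of $\phi^{-1}$ is $Z\mapsto\kappa^{-1}(P_H\Psi(Z)|_H)$.
\end{proof}

We will also need the explicit form of the theorem of Mori and \v Semrl.

\begin{theorem}[{\cite[Theorems 4.4 and 6.11]{MS}}]\label{MSthm}
Let $\phi:U\to S(H)$ be a local order isomorphism, or an order embedding with $\dim H<\infty$. If $0\in U$ and $\phi(0)=0$, then $\phi$ or $\phi^t$ has the form $X\mapsto TX(A_0X+I)^{-1}T^*$, where $A_0\in S(H)$ and $T\in B(H)$ is invertible.
\end{theorem}

This map is represented by the invertible isometry with $A=(T^*)^{-1}$, $B=AA_0$, $C=0$, $D=T$. Translations are also represented by invertible isometries. So, without any normalization, $\phi$ or $\phi^t$ is represented by an invertible isometry.

\section{From local order embeddings to biholomorphic maps}

Three elementary facts will be used repeatedly. First, if $\phi$ preserves order, then
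\begin{equation}\label{sandwich}
X\le Z\le Y,\ \ \phi(X)v=\phi(Y)v\quad\Longrightarrow\quad\phi(Z)v=\phi(X)v.
\end{equation}
Second, a positive operator that dominates a positive multiple of every $uu^*$ is invertible, since its square root is surjective by Douglas' lemma \cite{Dou}. (This device appears in \cite[Lemma 3.2]{MS}.) Third, if $W\ge0$ and $\langle Wx,x\rangle>0$, then the rank-one operator
\[
W[x]=\frac{(Wx)(Wx)^*}{\langle Wx,x\rangle}
\]
satisfies $0\le W[x]\le W$ and $W[x]x=Wx$. Consequently, if $X_0<Z<Y_0$ and $x\ne0$, then the set $\{Y\in[X_0,Y_0]:Yx=Zx\}$ has the least and greatest elements
\begin{equation}\label{krein}
Z_{\min}=X_0+(Z-X_0)[x],\qquad Z_{\max}=Y_0-(Y_0-Z)[x].
\end{equation}
These are the extremal extensions of Krein \cite{Kre}.

We begin by making $\phi$ continuous from above. For a local order embedding $\phi$, let $\phi_+(X)$ be the strong limit of $\phi(X+tI)$ as $t\downarrow0$.

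\begin{lemma}\label{plus}
Let $\phi$ be an order embedding on an open ball $V$. The following hold on $V$.
\begin{enumerate}
\item[(a)] The map $\phi_+$ is an order embedding. If $\phi$ is strictly increasing, or satisfies (\ref{rank}), then so does $\phi_+$.
\item[(b)] If $X\le X_l$ and $X_l\to X$ in norm, then $\phi_+(X_l)\to\phi_+(X)$ strongly.
\item[(c)] If $\phi$ satisfies (\ref{rank}) or $\dim K<\infty$, then $\phi_+(X)<\phi_+(Y)$ implies $X<Y$.
\item[(d)] An isometry that represents $\phi_+$ on $V$ also represents $\phi$ on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\phi_+(X)\le\phi(Y)\le\phi_+(Y)$ whenever $X<Y$. This gives (b), and shows that strict monotonicity passes to $\phi_+$. If $\phi_+(X)\le\phi_+(Y)$, then $\phi(X)\le\phi(Y+tI)$ for all small $t>0$, so $X\le Y$. Rank is lower semicontinuous under strong convergence, which completes (a).

In (c), the operators $\phi_+(X+tuu^*)-\phi_+(X)$ have finite rank and decrease strongly to $0$ as $t\downarrow0$, so they tend to $0$ in norm. Hence $X+tuu^*\le Y$ for some $t>0$. As $u$ is arbitrary, $X<Y$.

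For (d), put $\Delta_t=\phi_+(X)-\phi_+(X-tI)$. Then $0\le\phi_+(X)-\phi(X)\le\Delta_t$. By Lemma \ref{identities}, $\|\Delta_tT_X\|\to0$ as $t\downarrow0$. Thus $(\phi_+(X)-\phi(X))T_X=0$.
\end{proof}

Let $\phi$ satisfy the hypotheses of Theorem \ref{main} and condition (i). To prove (iii), we may replace $\phi$ by $\phi_+$. Each point of $U$ then lies in an open ball on which $\phi$ is an order embedding, satisfies (\ref{rank}) for some $k$, is continuous from above in the sense of (b), and satisfies
\begin{equation}\label{strict}
X<Y\iff\phi(X)<\phi(Y).
\end{equation}
Call a closed ball $O=[X_0,Y_0]$ \emph{good} if it is contained in such an open ball, and write $O^\circ$ for its interior. On $O$, positive increments of finite rank are mapped to increments of finite rank, since they are sums of increments of rank one.

Fix a good ball $O$. For $Z\in O^\circ$ and a finite-dimensional subspace $E\subset H$ define
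\[
F(Z,E)=\{v\in K:\ \phi(Y)v=\phi(Z)v\text{ for all }Y\in O\text{ with }(Y-Z)E=0\}.
\]
This subspace increases with $E$. We put $F(Z,x)=F(Z,\C x)$, and write $F_O$ when the ball has to be specified.

\begin{lemma}\label{F}
Let $Z\in O^\circ$.
\begin{enumerate}
\item[(a)] We have $F(Z,x)\neq\{0\}$ for every $x\ne0$.
\item[(b)] The space $F(Z,E)$ is finite-dimensional, of dimension less than $2k$ if $\dim E\le k$.
\item[(c)] If $x_1,\dots,x_r$ are linearly independent, then the sum of the spaces $F(Z,x_i)$ is direct.
\item[(d)] The vectors $x$ with $\dim F(Z,x)>1$ span a subspace of dimension less than $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the operators (\ref{krein}). Their difference annihilates $x$, so by (\ref{strict}) the operator $\phi(Z_{\max})-\phi(Z_{\min})$ is not invertible. It is a finite rank perturbation of the invertible operator $\phi(Y_0)-\phi(X_0)$, and therefore has nonzero kernel. By (\ref{sandwich}) this kernel is contained in $F(Z,x)$.

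(b) Let $t>0$ be small. If $v\in F(Z,E)$ is annihilated by $\phi(Z+tP_E)-\phi(Z)$, then $\phi(Z+tP_E)v=\phi(Z-tP_E^\perp)v$, and $v=0$ by (\ref{strict}). Hence $\dim F(Z,E)\le\rank(\phi(Z+tP_E)-\phi(Z))$.

(c) It suffices to show that $F(Z,E_1)\cap F(Z,E_2)=\{0\}$ when $E_1\cap E_2=\{0\}$. A vector $v$ in the intersection satisfies $\phi(Z+tP_{E_1}^\perp)v=\phi(Z-tP_{E_2}^\perp)v$ for small $t>0$. Since $P_{E_1}^\perp+P_{E_2}^\perp>0$, we get $v=0$.

(d) If there were $k$ independent such vectors, with span $E$, then (c) would give $\dim F(Z,E)\ge2k$, contrary to (b).
\end{proof}

Given a two-dimensional subspace $E_0\subset H$ and $\varepsilon>0$, let $\cL$ be the family of subspaces $\{e+Te:e\in E_0\}$, where $T:E_0\to E_0^\perp$ is linear and $\|T\|<\varepsilon$. Their nonzero vectors form the open set
\[
\Omega=\{e+h:\ e\in E_0,\ h\in E_0^\perp,\ \|h\|<\varepsilon\|e\|\}.
\]
The next lemma is the main step. It says that $x\mapsto F(Z,x)$ is continuous on $\Omega$ and takes the projective lines of $\cL$ to projective lines.

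\begin{lemma}\label{count}
There are $E_0$, $\varepsilon$ and an open ball $\cB\subset O^\circ$ such that the following hold for all $Z\in\cB$ and $E\in\cL$.
\begin{enumerate}
\item[(a)] For every nonzero subspace $E'\subset E$ we have $\dim F(Z,E')=\dim E'$.
\item[(b)] If $x_l\to x\in E\setminus\{0\}$, $v_l\in F(Z,x_l)$ and $v_l\to v$, then $v\in F(Z,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(X,Y)$ a $j$-pair if $X,Y\in O^\circ$, $X\le Y$ and $\rank(Y-X)\le j$. Let $r_j$ be the largest rank of $\phi(Y)-\phi(X)$ over all $j$-pairs. As $r_0=0$ and $r_k<2k$, we can fix $j<k$ with
\[
r_{j+1}\le r_j+1.
\]
Note that $j\le\dim H-2$. Call a $j$-pair extremal if it attains $r_j$, and fix an extremal pair $(X_1,Y_1)$. By continuity from above and lower semicontinuity of rank, there is $\delta>0$ such that $Y_1+4\delta I\in O^\circ$ and every $j$-pair in $[X_1,X_1+4\delta I]\times[Y_1,Y_1+4\delta I]$ is extremal.

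Put $W=Y_1-X_1$ and $\cB=(Y_1+\delta I,Y_1+2\delta I)$, and choose a two-dimensional $E_0\subset\Ker W$. Take $\varepsilon$ so small that $W_E=P_E^\perp WP_E^\perp$ satisfies $\|W_E-W\|\le\delta$ for all $E\in\cL$. Then, for $Z\in\cB$ and $E\in\cL$,
\begin{equation}\label{extremal}
(Z'-W_E,Z')\ \text{ is extremal whenever }\ Z\le Z'\le Z+\delta I.
\end{equation}

Let $u_1,\dots,u_\nu$ be an orthonormal basis of $E'\subset E$. Choose $t>0$ so that $X=Z-W_E-tP_{E'}^\perp$ lies in $O^\circ$. For $0\le i\le\nu$ put
\[
Z_i=Z+\delta(u_1u_1^*+\dots+u_iu_i^*),\qquad N_i=\Ker(\phi(Z_i)-\phi(X)).
\]
Since $X<Z_\nu$, we have $N_\nu=\{0\}$. For $i<\nu$ consider
\[
M_i=\Ker(\phi(Z_i)-\phi(Z_i-W_E)),\qquad M_i'=\Ker(\phi(Z_{i+1})-\phi(Z_i-W_E)).
\]
By (\ref{extremal}) the codimension of $M_i$ is $r_j$, while that of $M_i'$ is at most $r_{j+1}\le r_j+1$. From $X\le Z_i-W_E\le Z_i\le Z_{i+1}$ and (\ref{sandwich}) we get $N_i\subset M_i$, $M_i'\subset M_i$ and $N_i\cap M_i'\subset N_{i+1}$. Hence $\dim N_i\le\dim N_{i+1}+1$, and so $\dim N_0\le\nu$.

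Since $(Z-X)E'=0$, we have $F(Z,E')\subset N_0$. On the other hand $\dim F(Z,E')\ge\nu$ by Lemma \ref{F}(a) and (c). Thus $F(Z,E')=N_0$ has dimension $\nu$, which proves (a).

For (b), take $E'=\C x$ above and put $X^{(l)}=Z-P_{x_l}^\perp(Z-X)P_{x_l}^\perp$. Then $X^{(l)}\to X$, and $\phi(X^{(l)})v_l=\phi(Z)v_l$ for large $l$. For each small $s>0$ we eventually have $X^{(l)}\le X+sI$, whence $\langle\phi(Z)v,v\rangle\le\langle\phi(X+sI)v,v\rangle$. Letting $s\downarrow0$ gives $v\in N_0=F(Z,x)$.
\end{proof}

We recall a local form of the fundamental theorem of projective geometry.

\begin{theorem}[{Shiffman \cite[Theorem 3]{Shi}}]\label{shiffman}
Let $\Omega_0$ be a connected open subset of $\C\mathbb P^2$, and let $\cL_0$ be an open set of lines that meet $\Omega_0$ and cover it. Let $f:\Omega_0\to\C\mathbb P^2$ be continuous and injective, and suppose that $f(\ell\cap\Omega_0)$ lies in a line for each $\ell\in\cL_0$. Then $f$ is induced by a linear or conjugate-linear bijection of $\C^3$.
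\end{theorem}

In what follows, semilinear means linear or conjugate-linear. We need a simple observation.
\begin{itemize}
\item[($*$)] Suppose that two injective semilinear maps, defined on a space of dimension at least two, take proportional values at each point of a nonempty open set. Then they are of the same kind and differ by a constant factor.
\end{itemize}
To see this, compare coefficients at $x+ax'$, where $x,x'$ are independent vectors of the open set and $a\in\C$ is small.

\begin{lemma}\label{semilinear}
Let $\dim H\ge3$. For each $Z\in\cB$ there is an injective semilinear map $R_Z:H\to K$, not asserted to be bounded, such that $F(Z,x)=\C R_Zx$ for all $x\in\Omega$.
\end{lemma}
\begin{proof}
Let $0\ne h\in E_0^\perp$ and $M=E_0\oplus\C h$. In the projective plane of $M$, the members of $\cL$ contained in $M$ form an open set of lines. Their union is the connected open set $\Omega_0$ determined by $\Omega\cap M$. Define $f$ on $\Omega_0$ by $f(\C x)=F(Z,x)$. It takes values in the projective space of the finite-dimensional space $F(Z,M)$. By Lemmas \ref{F} and \ref{count} it is injective and continuous, and it takes each of our lines into a line.

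Fix two of these lines, with common point $p$. Their images span a projective plane. Every point of $\Omega_0$ other than $p$ lies on a line of our family that avoids $p$, and such a line meets the two fixed lines in distinct points. So the whole image of $f$ lies in that plane. By Theorem \ref{shiffman}, $f$ is induced by an injective semilinear map $M\to K$.

By ($*$), the maps obtained for the various $M$ can be scaled so as to agree on $E_0$. Together they define a map $R:H\to K$ that is semilinear and injective on each $M$. It remains to prove that $R(h_1+h_2)=Rh_1+Rh_2$ for independent $h_1,h_2\in E_0^\perp$. Let $e_1,e_2$ be a large multiple of an orthonormal basis of $E_0$. Then $e_1+h_1$ and $e_2+h_2$ span a member of $\cL$, so $R(e_1+e_2+h_1+h_2)$ is a linear combination of $R(e_1+h_1)$ and $R(e_2+h_2)$. That is,
\[
R(h_1+h_2)=(\lambda-1)Re_1+(\mu-1)Re_2+\lambda Rh_1+\mu Rh_2
\]
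for some $\lambda,\mu\in\C$. The four vectors on the right are independent, by Lemma \ref{F}(c) applied to $e_1,e_2,e_1+h_1,e_2+h_2$. Repeating the argument with $2e_1,2e_2$ and comparing coefficients, we find $\lambda=\mu=1$.
\end{proof}

\begin{proposition}\label{somewhere}
There is a nonempty open subset of $O$ on which $\phi$ or $\phi^t$ is represented by an isometry.
\end{proposition}
\begin{proof}
If $\dim H=2$, then $k=1$, and the invertible operator $\phi(Y_0)-\phi(X_0)$ is a sum of two operators of rank at most one. With Lemma \ref{F}(a) and (c) this gives $\dim K=2$, and Theorem \ref{MSthm} applies.

Let $\dim H\ge3$, and fix $Z_0\in\cB$. Passing to $\phi^t$ conjugates the spaces $F(Z,x)$, so we may assume that $R_{Z_0}$ is linear. Put
\[
\widehat R_Zx=(R_Zx,\phi(Z)R_Zx)\in G(\phi(Z)).
\]
If $Z,Z'\in\cB$, $x\in\Omega$ and $Zx=Z'x$, then $F(Z,x)=F(Z',x)$, and so $\widehat R_Zx$ and $\widehat R_{Z'}x$ are proportional. Suppose that $Z'=Z+uu^*$. The subspace $u^\perp$ has dimension at least two, and it meets $\Omega$ because it contains a nonzero vector of $E_0$. By ($*$), the maps $\widehat R_Z$ and $\widehat R_{Z'}$ are of the same kind and differ on $u^\perp$ by a constant factor.

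It follows that for small $W\ge0$ of rank one or two, $\widehat R_{Z_0+W}$ is linear and can be scaled in a unique way to agree with $\widehat R_{Z_0}$ on the nonzero space $\Ker W$. We adopt this scaling. For small $u\ne0$ there is then a vector $\beta(u)\in\widehat K$ with
\[
\widehat R_{Z_0+uu^*}x=\widehat R_{Z_0}x+\langle x,u\rangle\beta(u),\qquad x\in H.
\]
Let $u,w$ be small and independent, and put $W=uu^*+ww^*$. The map $\widehat R_{Z_0+W}$ agrees with $\widehat R_{Z_0+uu^*}$ on $w^\perp$ and with $\widehat R_{Z_0+ww^*}$ on $u^\perp$. Since $u^\perp+w^\perp=H$,
\[
\widehat R_{Z_0+W}x=\widehat R_{Z_0}x+\langle x,u\rangle\beta(u)+\langle x,w\rangle\beta(w).
\]
If $|a|^2+|b|^2=1$, then also $W=u'u'^*+w'w'^*$, with $u'=au+bw$ and $w'=-\bar bu+\bar aw$. Evaluate the two resulting formulae at a vector $x$ with $\langle x,u'\rangle=1$ and $\langle x,w'\rangle=0$. We obtain
\begin{equation}\label{beta}
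\beta(au+bw)=a\beta(u)+b\beta(w).
\end{equation}
For $0<|a|<1$, apply (\ref{beta}) to the pair $au+bw$, $au-bw$ with both coefficients equal to $1/\sqrt2$. This gives $\beta(\sqrt2au)=\sqrt2a\beta(u)$. So $\beta$ is homogeneous near $0$, and by (\ref{beta}) it agrees near $0$ with a linear map $H\to\widehat K$, which we again call $\beta$.

Define a linear map $J:\widehat H\to\widehat K$ by $J(x,y)=\widehat R_{Z_0}x+\beta(y-Z_0x)$. Let $Z=Z_0+W$ with $W>0$ small, and let $x\in\Omega$. Writing $W[x]=uu^*$, we have $Wx=\langle x,u\rangle u$, and hence $J(x,Zx)=\widehat R_{Z_0+uu^*}x$. This is a nonzero multiple of $\widehat R_Zx$. As $\Omega$ spans $H$, we conclude that
\[
JG(Z)\subset G(\phi(Z))
\]
for all $Z$ in an open ball $\cB_1$. It remains to show that a positive multiple of $J$ is an isometry.

The form $[J\xi,J\eta]$ vanishes on $G(Z)$ for $Z\in\cB_1$. This condition is polynomial in $Z$, so it holds for all $Z\in S(H)$. Its terms of degree zero and two show that the form vanishes on $H\oplus0$ and on $0\oplus H$. Its terms of degree one show that $g(y,x)=[J(0,y),J(x,0)]$ satisfies $g(Zx,x')=\overline{g(Zx',x)}$. Taking $Z=uu^*$ and $x=u$, we see that $g(u,\cdot)$ is a real multiple of $\langle u,\cdot\rangle$. By linearity in $u$ the factor is a constant $c$. Therefore $[J\xi,J\eta]=c[\xi,\eta]$.

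Choose $Z$ and $Z_\pm=Z\pm tI$ in $\cB_1$, with $t>0$, and put
\[
\Delta_+=\phi(Z_+)-\phi(Z)>0,\qquad\Delta_-=\phi(Z)-\phi(Z_-)>0.
\]
For $x\in H$ write $J(x,Z_\pm x)=(v_\pm,\phi(Z_\pm)v_\pm)$. The sum of these two vectors lies in $G(\phi(Z))$, which means that $\Delta_+v_+=\Delta_-v_-$. Hence
\[
2ct\|x\|^2=\langle(\Delta_++\Delta_-)v_+,v_-\rangle=\langle\Delta_+v_+,v_+\rangle+\langle\Delta_-v_-,v_-\rangle .
\]
Taking $x\in\Omega$ gives $c>0$. The same identity shows that $J$ is bounded on $G(Z_+)$ and on $G(Z_-)$, and $\widehat H$ is the topological direct sum of these graphs. Thus $c^{-1/2}J$ is an isometry.
\end{proof}

We now pass from one open set to the whole domain. The next lemma will be used again in the following section, so we state it for an arbitrary map.

\begin{lemma}\label{spread}
Let $\phi:U\to S(K)$ be a map on an operator domain and $J$ an isometry. Suppose that the interior $U_1$ of the set on which $J$ represents $\phi$ is nonempty. Suppose also that $U$ is a union of open balls $V$ with the property
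\begin{equation}\label{P}
Z\in V\cap U_1,\ \ Y\in V,\ \ Yx=Zx\quad\Longrightarrow\quad J(x,Yx)\in G(\phi(Y)).
\end{equation}
Then $U_1=U$.
\end{lemma}
\begin{proof}
Let $Z,Y,x$ be as in (\ref{P}), with $x\ne0$. For $(Y',x')$ near $(Y,x)$, the operator $Z'=Y'+P_{x'}^\perp(Z-Y)P_{x'}^\perp$ is near $Z$ and satisfies $Z'x'=Y'x'$. So $J(x',Y'x')\in G(\phi(Y'))$. These vectors $x'$ span $H$, and hence $Y\in U_1$.

Thus, if the difference of two points of $V$ has nonzero kernel, then both or neither belong to $U_1$. The same is true for points $X<Y$ of $V$, as we see by passing through $X+(Y-X)[x]$. Any two points of $V$ have a common strict upper bound in $V$. So $V$ is contained in $U_1$ or disjoint from it, and the conclusion follows because $U$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{easy} and \ref{cayley}, only the implication from (i) to (iii) remains. We keep the reduction to $\phi=\phi_+$. By Proposition \ref{somewhere} we may assume that an isometry $J$ represents $\phi$ on a nonempty open set. It suffices to verify (\ref{P}) for $V=O^\circ$, where $O$ is any good ball.

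Let $Z,Y,x$ be as in (\ref{P}), with $x\neq0$, and choose a good ball $O'\subset O^\circ\cap U_1$ centred at $Z$. Put $Z_l=Z+I/l$, with $l$ large. By Lemma \ref{F}(d), the vectors $x'$ with $\dim F_{O'}(Z_l,x')=1$ are dense in $H$. Choose such a vector $x_l$ with $\|x_l-x\|\le1/l$, and so close to $x$ that
\[
Y_l=Z_l+P_{x_l}^\perp(Y-Z)P_{x_l}^\perp\quad\text{satisfies}\quad\|Y_l-(Y+I/l)\|\le1/l.
\]
Write $J(x_l,Z_lx_l)=(v_l,\phi(Z_l)v_l)$. Since $J$ represents $\phi$ on $O'$, we have $v_l\in F_{O'}(Z_l,x_l)$. This one-dimensional space contains the nonzero space $F_O(Z_l,x_l)$, so $v_l\in F_O(Z_l,x_l)$. As $Y_lx_l=Z_lx_l$, it follows that
\[
J(x_l,Y_lx_l)=(v_l,\phi(Y_l)v_l).
\]
Now $Y\le Y_l\to Y$, so $\phi(Y_l)\to\phi(Y)$ strongly and boundedly. In the limit we get $J(x,Yx)\in G(\phi(Y))$.
\end{proof}

\section{Order embeddings with somewhere dense range}

We first find one open set on which $\phi$ is an order isomorphism.

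\begin{lemma}\label{onto}
Let $V\subset S(H)$ be open, and let $\phi:V\to S(H)$ be an order embedding. If the closure of $\phi(V)$ has nonempty interior $\cW$, then $\phi$ maps some operator domain contained in $V$ onto an operator domain.
\end{lemma}
\begin{proof}
Let $\psi:\phi(V)\to V$ be the inverse of $\phi$. By density, for each $Y'\in\cW$ there are an increasing sequence $(Y_l^-)$ and a decreasing sequence $(Y_l^+)$ in $\phi(V)$ that converge to $Y'$ in norm. The sequence $\psi(Y_l^+)$ decreases to a strong limit $Z$, and
\begin{equation}\label{squeeze}
\psi(Y_l^-)\le Z\le\psi(Y_l^+)\quad\text{for all }l.
\end{equation}

Let $X\in V$ be any point with $Y=\phi(X)\in\cW$, and let $[X-\varepsilon I,X+\varepsilon I]\subset V$. We claim that
\begin{equation}\label{open}
\phi(X-\varepsilon I)<Y<\phi(X+\varepsilon I).
\end{equation}
Apply (\ref{squeeze}) to $Y'=Y+uu^*$, where $u\ne0$ is small. Then $Z\ge X$. Also $Z\ne X$, since $Y_l^-\not\le Y$ for large $l$. For small $s>0$ the operator $X'=X+s(Z-X)$ satisfies $X\le X'\le X+\varepsilon I$ and $X'\le\psi(Y_l^+)$ for all $l$. Hence $Y\le\phi(X')\le Y+uu^*$, so $\phi(X')=Y+tuu^*$ with $t>0$. Thus $\phi(X+\varepsilon I)-Y$ dominates a positive multiple of every $uu^*$, and it is invertible. The other inequality in (\ref{open}) is symmetric.

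Next let $Y'\in\cW$ lie strictly between $\phi(X-\varepsilon I)$ and $\phi(X+\varepsilon I)$. Then the operator $Z$ in (\ref{squeeze}) belongs to $[X-\varepsilon I,X+\varepsilon I]$, and (\ref{squeeze}) gives $\phi(Z)=Y'$. So $\phi([X-\varepsilon I,X+\varepsilon I])$ is a neighbourhood of $Y$. It follows that $\phi(V)$ contains an open ball $\cW_1\subset\cW$ and that $\psi$ is continuous on $\cW_1$.

It remains to show that $\psi(\cW_1)$ is open. Let $[Y-\delta I,Y+\delta I]\subset\cW_1$ and $X=\psi(Y)$. For small $u\ne0$ and small $s>0$, the operator $Y+s(\phi(X+uu^*)-Y)$ lies in $[Y,Y+\delta I]$, and its preimage is $X+tuu^*$ with $t>0$. As before, $X<\psi(Y+\delta I)$, and similarly $\psi(Y-\delta I)<X$. Hence $\phi$ maps the neighbourhood $V\cap(\psi(Y-\delta I),\psi(Y+\delta I))$ of $X$ into $\cW_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
By Lemma \ref{onto} and Theorem \ref{MSthm}, we may assume that an invertible isometry $J$ represents $\phi$ on a nonempty open set. Let $U_1$ be as in Lemma \ref{spread}. For $X\in U_1$ the space $JG(X)$ equals its own orthogonal complement, so it is all of $G(\phi(X))$. Thus $T_X=A+BX$ is invertible and $\phi(X)=(C+DX)T_X^{-1}$. In particular $\phi$ is continuous on $U_1$.

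We verify (\ref{P}) for the interior of a closed ball $O=[X_0,Y_0]$ on which $\phi$ is an order embedding. Let $Z\in O^\circ\cap U_1$ and $x\ne0$, and take the operators (\ref{krein}). For small $t>0$ the operators $Z_\pm=Z\pm tP_x^\perp$ belong to $O^\circ\cap U_1$, and $Z_{\min}\le Z_-\le Z_+\le Z_{\max}$. By Lemma \ref{identities},
\[
\phi(Z_+)-\phi(Z_-)=2t\,(T_{Z_+}^*)^{-1}P_x^\perp T_{Z_-}^{-1}.
\]
This positive operator has closed range, and its kernel is spanned by $v=T_Zx$. So it dominates $cP_v^\perp$ for some $c>0$, and therefore so does $\Delta=\phi(Z_{\max})-\phi(Z_-)$.

The operator $\Delta$ is not invertible. Otherwise continuity at $Z_-$ would give $Z_-+sI\le Z_{\max}$ for some $s>0$, although $(Z_{\max}-Z_-)x=0$. Choose unit vectors $v_l$ with $\Delta v_l\to0$. Then $P_v^\perp v_l\to0$, whence $\Delta v=0$. In the same way $(\phi(Z_+)-\phi(Z_{\min}))v=0$. By (\ref{sandwich}), $\phi(Y)v=\phi(Z)v$ for all $Y\in O$ with $Yx=Zx$, which is (\ref{P}).

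Lemma \ref{spread} now gives $\phi(X)=(C+DX)(A+BX)^{-1}$ on all of $U$. The linear fractional map defined by $J^{-1}$ is a continuous inverse of this map on an open set containing $\phi(U)$. So $\phi$ is a homeomorphism onto an open set, and hence a local order isomorphism. The biholomorphic extension is provided by \cite[Theorem 1.1]{MS}.
\end{proof}

\section{Finite-dimensional case}

\begin{proof}[Proof of Theorem \ref{matrix}]
(a) By Propositions \ref{easy} and \ref{cayley}, we need only show that (i) implies (iii). Let $X\le Y$ lie in a small ball, with $\rank(Y-X)\le n-1$. By Lemma \ref{plus}(c), $\phi_+(Y)-\phi_+(X)$ is singular, so its rank is at most $m-1<2(n-1)$. Thus $\phi_+$ satisfies (\ref{rank}) with $k=n-1$. Apply Theorem \ref{main} to $\phi_+$, and then Lemma \ref{plus}(d).

(b) For $X\in U$, let $N(X)$ be the space of vectors $v\in\C^m$ for which $Y\mapsto\phi(Y)v$ is constant near $X$. Then $N(X)\subset N(Y)$ for all $Y$ near $X$. Let $U_0$ be the open set of points near which $N$ is constant. Every nonempty open subset of $U$ contains a point at which $\dim N$ attains its maximum over that subset, and such a point belongs to $U_0$. So $U_0$ is dense.

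On a component of $U_0$ the space $N=N(X)$ is constant, and so is the restriction of $\phi(X)$ to $N$. There we can write $\phi(X)=Q+(\phi_1(X)\oplus0)$, where $Q\in S_m$ and $\phi_1$ is a local order embedding into $S(N^\perp)$. Suppose that $X<Y$ lie in a small ball and that $v\in N^\perp$ is annihilated by $\phi_1(Y)-\phi_1(X)$. By (\ref{sandwich}), $\phi(\cdot)v$ is constant on the open set $(X,Y)$, so $v\in N$ and $v=0$. Thus $\phi_1$ is locally strictly increasing, and it satisfies (iii) by part (a). If $A,B,C,D$ represent $\phi_1$, then $A,B,C+QA,D+QB$ represent $\phi$. The transposed case is the same, and (ii) follows from Proposition \ref{cayley}.

The failure for $m\ge2n-1$ is shown in Example \ref{double} below.
\end{proof}

\section{Examples and final remarks}

We first show that nothing can be said about the regularity of the second summand in (ii).

\begin{example}
Let $\dim H\ge3$, let $e\in H$ be a unit vector, and let $g:\mathbb R\to\mathbb R$ be any strictly increasing function. The map $X\mapsto X\oplus g(\langle Xe,e\rangle)$ is a strictly increasing order embedding of $S(H)$ into $S(H\oplus\C)$. It satisfies (\ref{rank}) with $k=2$, and it may be discontinuous on a dense set.
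\end{example}

In the next two examples we use the following remark. If an isometry represents a linear map $\phi$ on an open set, then comparing terms of degree zero and one gives $C=0$ and $\phi(X)A=DX$. By (\ref{iso}), $A^*\phi(X)A=X$ for all $X$. In the transposed case we get in the same way an operator $A$ with $A^*\phi(X)A=X^t$.

\begin{example}\label{double}
This construction is a special case of \cite[Proposition 4.2]{CLP}. Let $e$ be a vector of the fixed orthonormal basis of $H$, and let $x\mapsto\bar x$ be the conjugation defined by that basis. Let $\phi(X)$ be the compression of $X\oplus X^t$ to
\[
K=\{(x,y)\in H\oplus H:\ \langle x,e\rangle=\langle y,e\rangle\}.
\]
The map $\phi$ is linear, positive and unital, hence strictly increasing, and $\rank\phi(X)\le2\rank X$. Every vector of $H$ is a unimodular multiple of some $x$ with $\langle x,e\rangle$ real. Then $v=(x,\bar x)\in K$ and $\langle\phi(X)v,v\rangle=2\langle Xx,x\rangle$. So $\phi$ is an order embedding.

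Suppose that $A^*\phi(X)A=X$ for all $X$, and write $Ax=(A_1x,A_2x)$. Taking $X=uu^*$, we see that $A_1^*u$ and $A_2^*\bar u$ are multiples of $u$, for every $u$. Hence $A_1$ is a scalar and $A_2=0$. The scalar is nonzero, so $Ae\notin K$, a contradiction. The transposed case is symmetric. Therefore (iii) fails on every open set, and $<2k$ cannot be replaced by $\le2k$ in (\ref{rank}), for any $H$ and $k$.

If $\dim H=n$, then $\dim K=2n-1$. For $m>2n-1$ use $\phi(X)\oplus(\tr X)I_{m-2n+1}$. The adjoint of the additional component of $A$ has range in $\C u$ for every $u$, so it vanishes, and the same argument applies.
\end{example}

Strict monotonicity cannot be omitted either.

\begin{example}
Let $T\in B(H)$ be injective with nonclosed range. Then $\phi(X)=TXT^*$ is an order embedding that preserves ranks. The identity $A^*\phi(X)A=X$ would make $T^*A$ a nonzero scalar, so that $T$ would be bounded below. The identity $A^*\phi(X)A=X^t$ is impossible, as in the previous example. So (iii) fails on every open set, and Theorem \ref{matrix}(b) does not extend to infinite dimensions.
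\end{example}

One might hope that in Theorem \ref{matrix}(b) condition (iii) holds near every point. This is false, even for continuous maps with $m=n+1$.

\begin{example}\label{switch}
Let $n\ge3$, and let $f(X)$ be the larger of $0$ and the least eigenvalue of $X\in S_n$. Fix a nonzero $a\in\mathbb R^n$, put $b_1=(0,1)$ and $b_2=(a,1)$ in $\C^n\oplus\C$, and define
\[
\phi(X)=(X\oplus0)+f(X)b_1b_1^*-f(-X)b_2b_2^*,\qquad X\in S_n.
\]
This map is continuous and preserves order. Suppose that $\phi(X)\le\phi(Y)$, and write
\[
\phi(Y)-\phi(X)=((Y-X)\oplus0)+\alpha_1b_1b_1^*+\alpha_2b_2b_2^*.
\]
If $\alpha_1=0$, testing on vectors orthogonal to $b_2$ gives $X\le Y$, and similarly if $\alpha_2=0$. Otherwise $X<0<Y$ or $Y<0<X$. The latter is impossible, because it makes the last diagonal entry $\alpha_1+\alpha_2$ negative. So $\phi$ is an order embedding. If $Y-X$ has rank at most two, then at most one $\alpha_i$ is nonzero, and hence (\ref{rank}) holds with $k=2$.

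Suppose that an isometry represents $\phi$ near $0$. On the open set of matrices with eigenvalues of both signs we have $\phi(X)=X\oplus0$. So the polynomial identity $(X\oplus0)(A+BX)=C+DX$ holds for all $X$, and $C=0$. For small $X>0$ we now get $b_1^*(A+BX)=0$, whence $b_1^*A=0$. Small $X<0$ give $b_2^*A=0$. Thus $\rank A\le n-1$, contrary to $A^*D=I$. The same argument applies to $\phi^t$.
\end{example}

We do not describe the behaviour of a general order embedding at the points omitted in Theorem \ref{matrix}(b). It would be interesting to know whether, as in Example \ref{switch}, the set of points near which (iii) fails is always countable.

\end{document}
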